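\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\nsupp}{nsupp}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\title[Holes and rank jumps]{Holes and rank jumps for\\ generic toric ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matusevich showed that if the toric ideal of a homogeneous $d\times n$
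matrix $A$ is generic and not Cohen--Macaulay, then the rank of the
hypergeometric system $H_A(\beta)$ exceeds $\vol(A)$ on an affine space of
dimension $d-2$. We give a short proof of this theorem by finding a hole of
the semigroup $\N A$ that yields a single relation incompatible with the rank
being $\vol(A)$. The proof uses no series solutions, initial ideals, Scarf
complexes or Euler--Koszul homology.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A configuration of lattice points and a vector of complex parameters
determine a system of differential equations, called an $A$-hypergeometric
system. For most parameters, the number of independent solutions is the
volume of the configuration. This article is about the parameters for which
there are more. We begin with the definitions.

\begin{definition}
An integer $d\times n$ matrix $A=(a_{ij})$ is {\bf homogeneous} if its
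columns $a_1,\dots,a_n$ are distinct, have first coordinate $1$, and generate
the group $\Z^d$. We write $m=n-d$, and $\vol(A)$ for the normalized volume
of the convex hull of the columns. The {\bf toric ideal} of $A$ is
\[ I_A=\langle \partial^u-\partial^v : u,v\in\N^n,\ Au=Av\rangle
\subseteq \C[\partial]=\C[\partial_1,\dots,\partial_n]. \]
\end{definition}

The matrix $A$ will always be homogeneous. Let $D$ be the Weyl algebra of
differential operators with coefficients in $\C[x]=\C[x_1,\dots,x_n]$, where
$\partial_j=\partial/\partial x_j$.

\begin{definition}
For $\beta\in\C^d$, the {\bf $A$-hypergeometric system} $H_A(\beta)$ is the
left ideal of $D$ generated by $I_A$ and $E_1-\beta_1,\dots,E_d-\beta_d$,
where $E_i=\sum_j a_{ij}x_j\partial_j$.
\end{definition}

The \emph{rank} of $H_A(\beta)$ counts its linearly independent holomorphic
solutions near a general point. With $K=\C(x_1,\dots,x_n)$, it is given by
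\begin{equation}
\label{eq:rank}
\rank(H_A(\beta))=\dim_K \bigl(K\otimes_{\C[x]} D/H_A(\beta)\bigr);
\end{equation}
see \cite[Section 1.4]{SST}. The rank is at least $\vol(A)$, with equality
for general $\beta$ \cite{Ado,SST}, and with equality for all $\beta$ if
$I_A$ is Cohen--Macaulay \cite{GKZ}. The \emph{exceptional set} is
\[ \E(A)=\{\beta\in\C^d : \rank(H_A(\beta))>\vol(A)\}. \]

Sturmfels conjectured that $\E(A)$ is empty only when $I_A$ is
Cohen--Macaulay. Cattani, D'Andrea and Dickenstein \cite{CDD} settled the
case $d=2$, Matusevich \cite{Mat1} the case $m=2$, and Saito \cite{Sai} the
case of a simplex. The whole conjecture was later proved by Matusevich,
Miller and Walther \cite{MMW}, who described $\E(A)$ by the local cohomology
of $\C[\partial]/I_A$. Okuyama \cite{Oku}, for $d=3$, and Berkesch
\cite{Ber}, in general, computed the rank from the lattice points missing
from $\N A$.

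Our subject is the following class of ideals, due to Peeva and Sturmfels
\cite{PS}.

\begin{definition}
The ideal $I_A$ is {\bf generic} if it is generated by binomials of full
support, that is, by binomials $\partial^{g_+}-\partial^{g_-}$ where $g_+$
and $g_-$ are the positive and negative parts of a vector $g\in\ker_\Z(A)$
with no zero coordinate.
\end{definition}

We give a new proof of the main theorem of \cite{Mat2}.

\begin{theorem}[Matusevich]
\label{thm:main}
If $I_A$ is generic and not Cohen--Macaulay, then $\E(A)$ contains an affine
space of dimension $d-2$. In particular, $\E(A)$ is not empty.
\end{theorem}

The proof in \cite{Mat2} obtains an embedded prime of an initial ideal of
$I_A$ from results of Miller, Sturmfels and Yanagawa \cite{MSY} and the chain
theorem of Ho\c{s}ten and Thomas \cite{HT}, and then studies logarithmic
series solutions. The shortest route that we know through the later
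literature starts in the same way: by \cite[Theorems 2.2 and 3.1]{MSY}, the
ring $\C[\partial]/I_A$ fails to be Cohen--Macaulay in codimension two, and
then local duality and \cite[Theorem 1.1]{MMW} apply. The first half of that
route depends on the theory of Scarf resolutions, and the second on the theory
of Euler--Koszul homology.

We replace both halves by direct arguments. First, an exchange property of
lattice points (Lemma~\ref{lem:exchange}) gives a point $b\notin\N A$, a
\emph{hole}, such that adding columns from a certain set of $d-2$ never leads
into $\N A$, while adding any other column does. Second, the rank is the fiber
dimension of the semigroup ring, viewed as a module over a polynomial ring in
the parameters; this viewpoint is taken from \cite{Ado,MMW}. The monomial
$t^b$ lies outside the module, but two independent linear polynomials
multiply it into the module. Therefore the module is not free where both
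polynomials vanish, and the rank jumps there.

Besides \eqref{eq:rank} and basic algebra, we use two textbook facts on toric
ideals: the simplicial formula for their Betti numbers
(Theorem~\ref{thm:betti}), and the equality of degree and volume. Unlike
\cite{Mat2}, we do not exhibit the additional solutions.

Sections~\ref{sec:fibers} and~\ref{sec:module} supply, with proofs, the toric
and the hypergeometric preliminaries. The hole is constructed in
Section~\ref{sec:hole}, and the proof of Theorem~\ref{thm:main} is completed
in Section~\ref{sec:jump}. Section~\ref{sec:examples} gives two examples.

\section{Fibers of generic toric ideals}
\label{sec:fibers}

Here we translate the two hypotheses of Theorem~\ref{thm:main} into
statements about lattice points. Genericity will enter only through the next
lemma. Its conclusion is the lattice version of the condition that defines
generic monomial ideals in \cite[Definition 1.1]{MSY}; compare \cite{PS} and
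\cite[Theorem 3.1]{MSY}.

\begin{lemma}
\label{lem:exchange}
Let $I_A$ be generic. Let $u\neq v$ be vectors in $\Z^n$ with $Au=Av$ and
$u_i=v_i$ for some $i$. Then there is $w\in\Z^n$ with $Aw=Au$ and
$w_j>\min(u_j,v_j)$ for all $j$.
\end{lemma}

\begin{proof}
We use induction on $|u-v|$, where $|z|=\sum_j|z_j|$. After subtracting the
coordinatewise minimum, we may assume that $u,v\in\N^n$ have disjoint
supports, and we look for a strictly positive $w$. Now $u_i=v_i=0$, and
$|u|=|v|>0$ because $A$ is homogeneous.

Since $\partial^u-\partial^v\in I_A$, the monomial $\partial^u$ is divisible
by a term of a generator of full support, say by $\partial^{g_+}$. Put
$u'=u-g\in\N^n$. Then $Au'=Au$, and $u'_j>0$ whenever $u_j=0$. In particular,
$u'$ is positive at $i$ and on the support of $v$. Hence $u'\neq v$ and
\[ |u'-v|<|u'|+|v|=|u|+|v|=|u-v|. \]
If $u'$ is strictly positive, take $w=u'$. Otherwise $u'_k=0$ for some $k$.
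This forces $v_k=0$, and the induction hypothesis for $u'$ and $v$ gives a
strictly positive $w$.
\end{proof}

\begin{definition}
Let $Q=\N A$. The {\bf fiber} of $\gamma\in Q$ is the finite set
$\{u\in\N^n:Au=\gamma\}$. Let $\Delta_\gamma$ be the simplicial complex
generated by the sets $\supp(u)=\{j:u_j\neq0\}$, for $u$ in this fiber.
\end{definition}

The degree $\gamma$ part of the Koszul complex of
$\partial_1,\dots,\partial_n$ on $\C[\partial]/I_A$ is the augmented chain
complex of $\Delta_\gamma$. This gives a standard formula, for which see
\cite[Theorem 9.2]{MS}.

\begin{theorem}
\label{thm:betti}
For $\gamma\in Q$ and $k\geq 0$,
\[ \Tor^{\C[\partial]}_{k+1}(\C[\partial]/I_A,\C)_\gamma\cong
\widetilde H_k(\Delta_\gamma;\C). \]
\end{theorem}

\begin{lemma}
\label{lem:fiber}
If $I_A$ is not Cohen--Macaulay, then some fiber has at least $m+2$ elements
and contains no strictly positive vector.
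\end{lemma}

\begin{proof}
The ideal $I_A$ has codimension $m$. By the Auslander--Buchsbaum formula,
$\C[\partial]/I_A$ has projective dimension at least $m+1$, so
$\widetilde H_m(\Delta_\gamma;\C)\neq0$ for some $\gamma$. Then
$\Delta_\gamma$ is not a simplex, so the fiber of $\gamma$ has no strictly
positive element. Moreover, a union of $r$ simplices has $\widetilde H_k=0$
for $k\geq r-1$. This follows by induction from the Mayer--Vietoris sequence,
since the last simplex meets the others in a union of $r-1$ (possibly empty)
simplices. Thus the fiber has at least $m+2$ elements.
\end{proof}

\section{The semigroup ring as a module over the parameters}
\label{sec:module}

In this section we recall why a failure of freeness causes a rank jump. The
operators below are the twisted derivations used by Adolphson \cite{Ado}. The
finiteness of the module and the role of freeness are in
\cite[Theorems 3.1 and 7.5]{MMW}, and \cite{BGM} gives a short derivation of
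the finiteness. We prove everything that we need.

Consider the rings
\[ M=K[t^{a_1},\dots,t^{a_n}]\ \subseteq\ L=K[t_1^{\pm1},\dots,t_d^{\pm1}], \]
graded by $\deg t^\alpha=\alpha_1$. The monomials $t^\alpha$ with
$\alpha\in Q$ form a $K$-basis of $M$. Let $f=(f_1,\dots,f_d)$, where
$f_i=\sum_j a_{ij}x_jt^{a_j}\in M$; each $f_i$ has degree one.

\begin{definition}
The polynomial ring $R=K[s_1,\dots,s_d]$ acts $K$-linearly on $L$ by
\[ s_i\bullet t^\alpha=\alpha_it^\alpha+f_it^\alpha . \]
For $\beta\in\C^d$, let
$\mm_\beta=\langle s_1-\beta_1,\dots,s_d-\beta_d\rangle\subset R$. We write
$R_\beta$, $M_\beta$, $L_\beta$ for the localizations at $\mm_\beta$.
\end{definition}

The operators $t_i\,\partial/\partial t_i+f_i$ in this definition commute,
because $t_i\,\partial f_k/\partial t_i$ is symmetric in $i$ and $k$. They
preserve $M$, so $M$ is an $R$-submodule of $L$.

\begin{lemma}
\label{lem:rank}
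For every $\beta\in\C^d$, we have $\rank(H_A(\beta))=\dim_K M/\mm_\beta M$.
\end{lemma}

\begin{proof}
The monomials $\partial^u$ form a $K$-basis of $K\otimes_{\C[x]}D$. The
$K$-linear map $\partial^u\mapsto t^{Au}$ is onto $M$, and its kernel is the
$K$-span of $I_A$, which is the left ideal generated by $I_A$. The left ideal
generated by $E_i-\beta_i$ is spanned by the elements
\[ \partial^u(E_i-\beta_i)=((Au)_i-\beta_i)\,\partial^u
+\sum_j a_{ij}x_j\partial_j\partial^u , \]
whose images are $(s_i-\beta_i)\bullet t^{Au}$. Now apply \eqref{eq:rank}.
\end{proof}

To top order, $s_i$ is multiplication by $f_i$. This has the following
immediate consequence.

\begin{observation}
\label{obs:top}
Let $h\in R$ and $g\in L$ be nonzero, with homogeneous components of highest
degree $\bar h$ and $\bar g$. Then
\[ h\bullet g=\bar h(f)\,\bar g+
\text{terms of degree less than $\deg\bar h+\deg\bar g$}. \]
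\end{observation}

\begin{lemma}
\label{lem:sop}
The elements $f_1,\dots,f_d$ are algebraically independent over $K$, and $M$
is a finitely generated $K[f]$-module of rank $\vol(A)$.
\end{lemma}

\begin{proof}
The graded ring $M$ has dimension $d$ and degree $\vol(A)$
\cite[Theorem 4.16]{Stu}. So it suffices to show that the linear forms $f_i$
are a system of parameters. That is, if $\xi\in\overline K{}^n$ is a zero of
$I_A$ with $\sum_j x_j\xi_ja_j=0$, we must show that $\xi=0$.

Let $\sigma=\supp(\xi)$, and extend $\partial/\partial x_k$ to a derivation
$\delta$ of $\overline K$. For every integer relation
$\sum_{j\in\sigma}z_ja_j=0$ we have $\prod_{j\in\sigma}\xi_j^{z_j}=1$, and
hence $\sum_{j\in\sigma}z_j\,\delta(\xi_j)/\xi_j=0$. By linearity, the last
equation also holds for relations with coefficients in $\overline K$. Taking
$z_j=x_j\xi_j$ gives $\sum_jx_j\delta(\xi_j)=0$. The first row of $A$ gives
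$\sum_jx_j\xi_j=0$, and applying $\delta$ to this we get $\xi_k=0$. As $k$ is
arbitrary, $\xi=0$.
\end{proof}

\begin{proposition}
\label{prop:free}
The $R$-module $L$ is torsion-free. If $\beta\notin\E(A)$, then $M_\beta$ is
a free $R_\beta$-module.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:sop}, the product $\bar h(f)\bar g$ in
Observation~\ref{obs:top} is never zero, so $L$ is torsion-free. By the same
observation and induction on the degree, homogeneous generators of $M$ over
$K[f]$ generate $M$ over $R$. Also, homogeneous elements that are linearly
independent over $K[f]$ are linearly independent over $R$, since the top
degree part of a relation over $R$ would be a relation over $K[f]$. Thus $M$
is a finitely generated $R$-module of rank at least $\vol(A)$.

If $\beta\notin\E(A)$, then Lemma~\ref{lem:rank} and Nakayama's lemma give a
surjection $R_\beta^{\vol(A)}\to M_\beta$. Its kernel is torsion-free of rank
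zero, and so it vanishes.
\end{proof}

\section{Constructing a hole}
\label{sec:hole}

We now use Section~\ref{sec:fibers} to locate the affine space in
Theorem~\ref{thm:main}. For $u\in\Z^n$ let $\nsupp(u)=\{j:u_j<0\}$, and for
$\sigma\subseteq\{1,\dots,n\}$ let
\[ Q_\sigma=Q+\sum_{j\in\sigma}\Z a_j
=\{Au: u\in\Z^n,\ \nsupp(u)\subseteq\sigma\}. \]
The next lemma does the work that \cite[Theorems 2.5 and 3.1]{MSY} do in
\cite{Mat2}.

\begin{lemma}
\label{lem:hole}
Let $I_A$ be generic and not Cohen--Macaulay. Then $d\geq2$, and there is
$c\in\Z^d\setminus Q$ that lies in $Q_\sigma$ for every $\sigma$ of
cardinality $d-1$.
\end{lemma}

\begin{proof}
Take the fiber given by Lemma~\ref{lem:fiber}, say the fiber of $\gamma$. The
zero sets $\{j:u_j=0\}$ of its elements $u$ are nonempty. They are pairwise
disjoint, since otherwise Lemma~\ref{lem:exchange} would produce a strictly
positive element of the fiber. Form a set $T$ by choosing one index from each
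zero set. Then $n\geq|T|\geq m+2$, so $d\geq 2$. Put
\[ c=\gamma-\sum_{j\in T}a_j. \]
No element of the fiber is positive on all of $T$, so $c\notin Q$. For
$j\in T$, the element that vanishes at $j$ is positive on $T\setminus\{j\}$,
so $c+a_j\in Q$. Finally, every $\sigma$ of cardinality $d-1$ meets $T$,
because $(d-1)+(m+2)>n$.
\end{proof}

Next we translate $c$ until it first leaves some $Q_\tau$ with $|\tau|=d-2$.
The idea of taking the shortest such translation is adapted from the proof of
the chain theorem \cite[Theorem 3.1]{HT}.

\begin{proposition}
\label{prop:hole}
Let $I_A$ be generic and not Cohen--Macaulay. There are $b\in\Z^d$ and
$\tau\subset\{1,\dots,n\}$ of cardinality $d-2$ such that
\begin{itemize}
\item[(a)] $b\notin Q_\tau$;
\item[(b)] $b+a_j\in Q$ for all $j\notin\tau$;
\item[(c)] the columns $a_j$, $j\in\tau$, are linearly independent.
\end{itemize}
\end{proposition}

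\begin{proof}
Take $c$ from Lemma~\ref{lem:hole}. Let $k\in\N$ be minimal such that
$c'=c-ka_1$ lies outside $Q_\tau$ for some $\tau$ of cardinality $d-2$, and
fix such a $\tau$. To see that $k$ exists, choose a facet of the cone spanned
by $A$ that does not contain $a_1$, and let $\sigma$ index $d-2$ columns on
it. The linear form defining the facet is nonnegative on $Q_\sigma$, and
negative at $c-ka_1$ for large $k$.

We claim that $c'\in Q_{\tau\cup\{l\}}$ for every $l\notin\tau$. If $k=0$,
this is Lemma~\ref{lem:hole}. If $k>0$, then $c'+a_1=c-(k-1)a_1$ is not in
$Q$, because $c$ is not; but it lies in every $Q_\sigma$ with $|\sigma|=d-2$,
by the minimality of $k$. So we can write $c'+a_1=Au$ with
$\nsupp(u)\subseteq\tau$, pick $j\in\nsupp(u)$, and then write $c'+a_1=Av$
with $\nsupp(v)\subseteq(\tau\setminus\{j\})\cup\{l\}$. Note that $u\neq v$.
If $u_1=v_1$, take $w$ from Lemma~\ref{lem:exchange}. Otherwise let $w$ be
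whichever of $u$ and $v$ has the larger first coordinate. In both cases
$w-e_1\geq\min(u,v)$ coordinatewise, where $e_1=(1,0,\dots,0)$. Hence
$c'=A(w-e_1)\in Q_{\tau\cup\{l\}}$, as claimed.

By the claim, there is $N\in\N$ with $c'+Na_l\in Q_\tau$ for all
$l\notin\tau$. Hence only finitely many $z\in\N^n$ that vanish on $\tau$
satisfy $c'+Az\notin Q_\tau$, and $z=0$ is one of them. For a maximal such
$z$, the point $b=c'+Az$ satisfies (a), and $b+a_j\in Q_\tau$ for all
$j\notin\tau$. Adding a large multiple of $\sum_{j\in\tau}a_j$ to $b$
preserves (a) and achieves (b).

If (c) fails, there is a nonzero vector in $\ker_\Z(A)$ supported on $\tau$.
Lemma~\ref{lem:exchange}, applied to this vector and $0$, gives
$w\in\ker_\Z(A)$ that is positive outside $\tau$. Write $b=Au$ with
$u\in\Z^n$. Then $\nsupp(u+Nw)\subseteq\tau$ for large $N$, contrary to (a).
\end{proof}

In view of Proposition~\ref{prop:hole}, Theorem~\ref{thm:main} is a
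consequence of the following statement, in which $I_A$ need not be generic.

\begin{theorem}
\label{thm:jump}
Let $A$ be homogeneous. If $b\in\Z^d$ and a set $\tau$ of cardinality $d-2$
satisfy {\rm (a)}, {\rm (b)} and {\rm (c)}, then
\[ b+\sum_{j\in\tau}\C a_j\ \subseteq\ \E(A). \]
\end{theorem}

\begin{remark}
Families of holes of codimension at least two are the obstruction to Serre's
condition $(S_2)$ for a semigroup ring; see \cite{Kat}. The statement of
Theorem~\ref{thm:jump} can be deduced from \cite{MMW}. We derive it instead
from the algebraic form of Hartogs' principle: sections of a free module
extend across a subspace of codimension two.
\end{remark}

\section{Turning the hole into a rank jump}
\label{sec:jump}

Assume the hypotheses of Theorem~\ref{thm:jump}, and number the columns so
that $\tau=\{1,\dots,d-2\}$. Extend $a_1,\dots,a_{d-2}$ to a basis of $\C^d$,
let $\ell_1,\dots,\ell_d$ be the dual basis, and set $y_i=\ell_i(s-b)\in R$.
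Then $R=K[y_1,\dots,y_d]$, and the affine space in the theorem is the set
where $p=y_{d-1}$ and $q=y_d$ vanish. We first determine which polynomials
multiply $t^b$ into $M$.

\begin{lemma}
\label{lem:conductor}
The ideal $J=\{h\in R: h\bullet t^b\in M\}$ equals $\langle p,q\rangle$.
\end{lemma}

\begin{proof}
By the definition of the action,
\[ y_i\bullet t^b=\ell_i(f)\,t^b, \qquad\text{where}\quad
\ell_i(f)=\sum_j\ell_i(a_j)\,x_jt^{a_j}. \]
For $i=d-1$ and $i=d$, only indices $j\notin\tau$ contribute to the sum. So
$p,q\in J$ by (b).

It remains to show that $h(y_1,\dots,y_{d-2})\notin J$ for every nonzero
polynomial $h$ over $K$. Let $\bar h$ be the top degree form of $h$. By
Observation~\ref{obs:top}, one homogeneous component of
$h(y_1,\dots,y_{d-2})\bullet t^b$ is
$\bar h(\ell_1(f),\dots,\ell_{d-2}(f))\,t^b$. By (b), it is congruent modulo
$M$ to
\[ \bar h(x_1t^{a_1},\dots,x_{d-2}t^{a_{d-2}})\,t^b . \]
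This Laurent polynomial is nonzero by (c), and none of its monomials lies in
$M$, by (a). Since $M$ is spanned by monomials, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
Let $\beta\in b+\sum_{j\in\tau}\C a_j$, so that $p,q\in\mm_\beta$, and suppose
that $\beta\notin\E(A)$. Then $M_\beta$ is free, by
Proposition~\ref{prop:free}. The elements $p\bullet t^b$ and $q\bullet t^b$ of
$M$ satisfy
\[ q\bullet(p\bullet t^b)=p\bullet(q\bullet t^b). \]
Now $p$ is a prime element of $R_\beta$ that does not divide $q$. So $p$
divides every coordinate of $p\bullet t^b$ in a basis of $M_\beta$; that is,
$p\bullet t^b=p\bullet g$ for some $g\in M_\beta$. Since $L_\beta$ is
torsion-free, $t^b=g\in M_\beta$. This means that
$J\not\subseteq\mm_\beta$, which contradicts Lemma~\ref{lem:conductor}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Two examples}
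\label{sec:examples}

We first follow Section~\ref{sec:hole} for a monomial curve. The matrix
\[ A=\begin{pmatrix}1&1&1&1\\0&5&9&16\end{pmatrix} \]
has the generic toric ideal
\[ I_A=\langle \partial_2\partial_3^3-\partial_1^2\partial_4^2,\
\partial_2^4\partial_4-\partial_1\partial_3^4,\
\partial_2^5-\partial_1^3\partial_3\partial_4,\
\partial_3^7-\partial_1\partial_2^3\partial_4^3\rangle . \]
The fiber of $\gamma=(9,68)$ consists of the $m+2=4$ vectors
\[ (0,5,3,1),\quad (3,0,4,2),\quad (2,4,0,3),\quad (1,1,7,0). \]
Thus $T=\{1,2,3,4\}$ and $c=(5,38)$. Here $\tau=\emptyset$ and $b=c$, so
$(5,38)\in\E(A)$.

Next consider the matrix
\[ A=\begin{pmatrix}1&1&1&1&1&1\\1&2&1&2&3&0\\0&2&2&0&1&1\end{pmatrix}, \]
whose toric ideal is not generic. It is treated in \cite{Mat2} by means of
series. Take $\tau=\{6\}$ and $b=(2,1,2)$. A point of $Q_\tau$ with second
coordinate $1$ lies in $a_1+\Z a_6$ or in $a_3+\Z a_6$, so its first and third
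coordinates differ. This gives (a). Condition (c) is clear, and (b) holds
because
\begin{gather*}
b+a_1=a_4+2a_6,\qquad b+a_2=a_1+2a_3,\qquad b+a_3=a_2+2a_6,\\
b+a_4=2a_1+a_3,\qquad b+a_5=a_2+a_4+a_6 .
\end{gather*}
By Theorem~\ref{thm:jump}, the line
$b+\C a_6=\{(\lambda,1,\lambda):\lambda\in\C\}$ is contained in $\E(A)$. This
is the line found in \cite{Mat2}.

\end{document}
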